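\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\scrs}{\mathcal S}
\newcommand{\scrr}{\mathcal R}
\newcommand{\scrz}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{When is there a Lee--Yang theorem\\ for negative powers of polynomials?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $\beta>0$ and $d\ge1$. We characterize the complex measures $\mu$ on the unit disc for which $\int P^{-\beta}\,d\mu^{\otimes n}\neq0$ for every $n$ and every polynomial $P$, of degree at most $d$ in each variable, that has no zeros in the polydisc. We give three applications, each with an optimal constant that is independent of $n$.

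(i) If $P$ has the half-plane property, the inverse Laplace transform of $(y_1\cdots y_n)^{-\beta d-2}P(y)^{-\beta}$ has no zeros in the open orthant. For real $P$, the half-plane property is therefore equivalent to the complete monotonicity of this function.

(ii) The zero-field partition function of the $O(N)$ model, including the Ising model, is nonzero for every complex coupling matrix of operator norm at most $N/2$.

(iii) The $\beta$-permanent of $I+A$ is nonzero when $\|A\|\le\beta/(\beta+2)$. For the ordinary permanent the radius is $1/3$.
\end{abstract}

\noindent{\bf Mathematics Subject Classification:} 44A10 (Primary); 15A15, 26A48, 30C45, 32A60, 43A85, 82B20 (Secondary).

\section{Introduction}

The Riesz distribution $\scrr_\beta$ on a simple Euclidean Jordan algebra is the inverse Laplace transform of $\Delta^{-\beta}$, where $\Delta$ is the Jordan determinant. Gindikin's theorem lists the values of $\beta$ for which it is a positive measure \cite{Gindikin,FK}; see \cite{Sokal} for an elementary proof. Scott and Sokal \cite{SS} raised the same question for a general real polynomial $P$: when is $P^{-\beta}$ {\em completely monotone} on $(0,\infty)^n$, that is, the Laplace transform of a positive measure on $[0,\infty)^n$? They showed that $P$ must have the {\em half-plane property}: it has no zeros in $\HH^n$, where $\HH=\{y:\Re y>0\}$.

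This condition is not sufficient. For $P=1+y^2$ no $\beta>0$ works. For homogeneous $P$, Wei \cite{Wei} has recently proved that every $\beta\ge4096n^2$ works, but some growth with $n$ is unavoidable, since a Lorentz form needs $\beta\ge(n-2)/2$. One may ask what the absence of zeros of $P$ does imply about $P^{-\beta}$ when $\beta$ is fixed and $n$ is arbitrary.

For polynomials themselves there is a classical model for such results. In the Lee--Yang theorems of Newman \cite{Newman} and Lieb and Sokal \cite{LS}, and in the theory of Borcea and Br\"and\'en \cite{BB}, a condition on one transform (the symbol) guarantees nonvanishing in any number of variables. Our main result is a theorem of this kind for negative powers. Let $\D$ be the open unit disc. For $b>0$, define the {\em $b$-symbol} of a finite complex measure $\mu$ on $\D$ by
\begin{equation}
 \sigma(\omega)=\int(1-\omega z)^{-b}\,d\mu(z),\qquad \omega\in\D .
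\end{equation}
Throughout, $P^{-\beta}$ denotes a holomorphic branch, chosen positive on $(0,\infty)^n$ when $P$ is positive there.

\begin{theorem}\label{thm.main}
Let $\beta>0$, let $d\ge1$ be an integer, and put $b=\beta d$. Let $\mu$ be a complex measure on $\D$ with $\int(1-|z|)^{-b}\,d|\mu|<\infty$. The following are equivalent.
\begin{itemize}
\item[(a)] $\int P^{-\beta}\,d\mu^{\otimes n}\ne0$ for every $n$ and every complex polynomial $P$ that has no zeros in $\D^n$ and has degree at most $d$ in each variable.
\item[(b)] The $b$-symbol of $\mu$ satisfies $\sigma(\omega)\neq0$ and $\Re[\omega\sigma'(\omega)/\sigma(\omega)]\ge-b/2$ for all $\omega\in\D$.
\end{itemize}
\end{theorem}

The first application shows that a single explicit monomial removes all the obstructions to complete monotonicity, including the gaps in Gindikin's set.

\begin{theorem}\label{thm.laplace}
Let $\beta>0$.
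\begin{itemize}
\item[(a)] Let $P$ be a complex polynomial with the half-plane property, of degree at most $d_i$ in $y_i$ $(d_i\ge1)$, and let $\alpha_i\ge\beta d_i+2$. Then
\begin{equation}\label{eq.F}
 F(y)=y_1^{-\alpha_1}\cdots y_n^{-\alpha_n}\,P(y)^{-\beta}
\end{equation}
is the Laplace transform of a continuous function on $[0,\infty)^n$ that has no zeros in $(0,\infty)^n$.
\item[(b)] If $d\ge1$ and $1<\alpha<\beta d+2$, this conclusion fails for some $n$ and some such $P$, with all $d_i=d$ and all $\alpha_i=\alpha$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor.hpp}
Let $P$ be a real polynomial, positive on $(0,\infty)^n$ and of degree at most $d_i$ in $y_i$ $(d_i\ge1)$, and fix any $\beta>0$. Then $P$ has the half-plane property if and only if $P^{-\beta}\prod_i y_i^{-\beta d_i-2}$ is completely monotone on $(0,\infty)^n$.
\end{corollary}

\noindent
No homogeneity is assumed here. For the single polynomial $1+y^2$, results of this type, with smaller exponents, go back to Askey and Pollard \cite{AP} and Fields and Ismail \cite{FI}.

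The other two applications come from powers of determinants. Let $\|\cdot\|$ be the Euclidean operator norm. For an integer $N\ge1$ and a complex symmetric $n\times n$ matrix $J$, the partition function of the $O(N)$ model is
\begin{equation}
 \scrz_N(J)=\E\exp\Bigl(\frac12\sum_{i,j=1}^nJ_{ij}\,s_i\cdot s_j\Bigr),
\end{equation}
where the $s_i$ are independent and uniform on the unit sphere of $\R^N$. The case $N=1$ is the Ising model.

\begin{theorem}\label{thm.spin}
If $\|J\|\le N/2$, then $\scrz_N(J)\ne0$. For each $N$, the constant $N/2$ is the largest one valid for all $n$.
\end{theorem}

\noindent
Adding a multiple of $I$ to $J$ only multiplies $\scrz_N$ by a nonzero factor. So if $J$ is real and its extreme eigenvalues satisfy $\lambda_{\max}-\lambda_{\min}\le N$, then $\scrz_N(tJ)\neq0$ for all complex $|t|\le1$. With strict inequality, this is the spectral condition under which Bauerschmidt and Bodineau \cite{BaBo} proved a logarithmic Sobolev inequality, and Eldan, Koehler and Zeitouni \cite{EKZ} proved fast mixing for $N=1$. Zero-free regions such as that of \cite{BarBar} are instead governed by the row sums $\sum_j|J_{ij}|$, which can exceed $\|J\|$ by a factor of order $\sqrt n$.

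Finally, recall the $\beta$-permanent $\per_\beta(A)=\sum_{\pi\in S_n}\beta^{c(\pi)}\prod_iA_{i\pi(i)}$ of Vere-Jones \cite{VJ}, where $c(\pi)$ is the number of cycles of $\pi$.

\begin{theorem}\label{thm.per}
Let $\beta>0$. If $A$ is a complex $n\times n$ matrix with $\|A\|\le\beta/(\beta+2)$, then $\per_\beta(I+A)\ne0$. For each $\beta$, the constant is the largest one valid for all $n$.
\end{theorem}

\noindent
By scaling and continuity, $\per_\beta$ is therefore positive on every positive-definite hermitian matrix of condition number at most $\beta+1$. Some restriction is needed: Br\"and\'en \cite{Branden} deduced from Gindikin's theorem that $\per_\beta$ takes negative values on positive-definite hermitian matrices whenever $\beta$ is not an integer. The closest earlier results known to me are Barvinok's, on zeros of the permanent under a row-sum condition \cite{Bar1} and on its randomized approximation when the condition number is at most $2$ \cite{Bar2}.

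The method is to integrate out one variable at a time. Powers of polynomials do not survive this operation, so we enlarge them to a class defined by one inequality for each logarithmic derivative. The essential tool is a one-variable convolution theorem of Ruscheweyh (Theorem~\ref{thm.R}), which says that a certain complex average behaves like a positive one. Applied to the logarithmic derivatives in the {\em other} variables, it shows that the whole class is preserved (Proposition~\ref{prop.direct}). For the converse, a defect in one variable is raised to the $n$th power (Proposition~\ref{prop.converse}). Each application then reduces to computing one symbol.

Two questions remain open here. First, Theorem~\ref{thm.laplace}(b) uses complex polynomials; for real ones I can only place the best exponent between $\beta d/2$ and $\beta d+2$. Second, the method does not dispense with the monomial, and so it does not settle the conjecture \cite[Conjecture~1.11]{SS} on negative powers of the elementary symmetric polynomials.

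Since everything rests on Ruscheweyh's theorem, the Appendix gives a short elementary proof of it.

\section{A general theorem on zero-free functions}

For $\mathbf b=(b_1,\dots,b_n)\in(0,\infty)^n$, let $\scrs(\mathbf b)$ be the set of holomorphic functions $f$ on $\D^n$ that have no zeros and satisfy
\begin{equation}\label{eq.class}
 \Re\Bigl(b_i+\frac{2z_i\,\partial_if}{f}\Bigr)\ge0\quad\text{on }\D^n,\qquad i=1,\dots,n.
\end{equation}
When $n=1$ we write $\scrs(b)$. Condition (b) of Theorem~\ref{thm.main} says that $\sigma\in\scrs(b)$.

\begin{lemma}\label{lem.class}
\begin{itemize}
\item[(a)] If the polynomial $P$ has no zeros in $\D^n$ and has degree at most $d_i$ in $z_i$, then $P^{-\beta}\in\scrs(\beta d_1,\dots,\beta d_n)$.
\item[(b)] Every $f\in\scrs(\mathbf b)$ satisfies
\begin{equation}\label{eq.growth}
 \prod_i(1+|z_i|)^{-b_i}\le\Bigl|\frac{f(z)}{f(0)}\Bigr|\le\prod_i(1-|z_i|)^{-b_i}.
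\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix all variables but $z_i$. Then $P=c\prod_{k=1}^{d_i}(1-\omega_kz_i)$ with $c\neq0$ and $|\omega_k|\le1$, where some $\omega_k$ may be zero. The expression in parentheses in \eqref{eq.class} equals $\beta\sum_k(1+\omega_kz_i)/(1-\omega_kz_i)$, which has positive real part.

(b) For $n=1$, Harnack's inequality for the harmonic function in \eqref{eq.class} gives $-b/(1+r)\le\partial_r\log|f(re^{i\theta})|\le b/(1-r)$. Integrate in $r$. For general $n$, apply this to each variable in turn.
\end{proof}

For a finite complex measure $\mu$ on $\D$, define an operator on holomorphic functions on $\D$ by
\begin{equation}
 (Th)(w)=\int h(wz)\,d\mu(z),\qquad w\in\D .
\end{equation}

\begin{theorem}[Ruscheweyh \cite{Ru77}, {\cite[Theorem~2.4]{Ru82}}]\label{thm.R}
Suppose that the $b$-symbol of $\mu$ belongs to $\scrs(b)$. Let $\varphi\in\scrs(b)$, and let $u$ be holomorphic on $\D$ with $\Re u\ge0$. Then $T\varphi$ has no zeros in $\D$, and
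\[
 \Re\frac{T(\varphi u)}{T\varphi}\ge0\quad\text{on }\D .
\]
\end{theorem}

\noindent
In the original terminology, $z\varphi(z)/\varphi(0)$ is starlike of order $1-b/2$, and $T$ is, up to normalization, Hadamard convolution with a prestarlike function of that order. The theorem builds on work of Ruscheweyh and Sheil-Small \cite{RS} and Suffridge \cite{Suffridge}. The Appendix proves it in the form stated here.

We now pass to several variables.

\begin{proposition}\label{prop.direct}
For $i=1,\dots,n$, let $\mu_i$ be a complex measure on $\D$ such that $\int(1-|z|)^{-b_i}\,d|\mu_i|<\infty$ and the $b_i$-symbol $\sigma_i$ belongs to $\scrs(b_i)$. Let $T_i$ be the corresponding operator, acting in the $i$th variable. Then:
\begin{itemize}
\item[(a)] Each $T_i$ maps $\scrs(\mathbf b)$ into itself.
\item[(b)] For every $f\in\scrs(\mathbf b)$,
\[
 \Bigl|\int f\,d\mu_1\cdots d\mu_n\Bigr|\ge|f(0)|\prod_i2^{-b_i}|\sigma_i(0)|>0 .
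\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $f\in\scrs(\mathbf b)$. The function $T_if$ is holomorphic on $\D^n$. Choose any index $j$, equal to $i$ or not, and put $u_j=b_j+2z_j\partial_jf/f$. Since $z_j\partial_j$ commutes with $T_i$,
\[
 T_i(fu_j)=b_j\,T_if+2z_j\partial_j(T_if).
\]
Now fix all variables but $z_i$. As functions of $z_i$ we have $f\in\scrs(b_i)$ and $\Re u_j\ge0$. Theorem~\ref{thm.R} gives $T_if\ne0$ and $\Re[T_i(fu_j)/T_if]\ge0$. The latter is the $j$th inequality \eqref{eq.class} for $T_if$.

(b) By (a), the function $h=T_1\cdots T_nf$ lies in $\scrs(\mathbf b)$, and $h(0)=f(0)\prod_i\sigma_i(0)$. The lower bound in \eqref{eq.growth}, applied to $h$ at $(r,\dots,r)$ with $0<r<1$, gives
\[
 \Bigl|\int f(rz)\,d\mu_1\cdots d\mu_n\Bigr|\ge|h(0)|\prod_i2^{-b_i}.
\]
Let $r\uparrow1$. The upper bound in \eqref{eq.growth}, applied to $f$, justifies dominated convergence.
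\end{proof}

For the converse a small family of test polynomials suffices. For $\omega,\varepsilon\in\D$ and integers $n,d\ge1$, put $g(z)=(z-\bar\omega)/(1-\omega z)$ and
\begin{equation}\label{eq.test}
 R(z_1,\dots,z_n)=\Bigl(1-\varepsilon\prod_{i=1}^ng(z_i)\Bigr)\prod_{i=1}^n(1-\omega z_i)^d .
\end{equation}
This is a polynomial of degree at most $d$ in each variable. It has no zeros in the closed polydisc, because $|g|\le1$ on the closed disc.

\begin{proposition}\label{prop.converse}
Fix $\beta>0$ and $d\ge1$, and put $b=\beta d$. Let $\mu$ be a finite complex measure on $\D$ such that $\int R^{-\beta}\,d\mu^{\otimes n}\ne0$ for all the polynomials \eqref{eq.test}. Then the $b$-symbol $\sigma$ of $\mu$ belongs to $\scrs(b)$.
\end{proposition}

\begin{proof}
Taking $n=1$ and $\varepsilon=0$ shows that $\sigma(\omega)\ne0$. Fix $\omega$, and let $d\nu=\sigma(\omega)^{-1}(1-\omega z)^{-b}d\mu$. This complex measure has total mass $1$ and finite total variation $C$. By hypothesis,
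\[
 h_n(\varepsilon)=\int\Bigl(1-\varepsilon\prod_ig(z_i)\Bigr)^{-\beta}d\nu^{\otimes n}
\]
is holomorphic and has no zeros for $\varepsilon\in\D$. Moreover $h_n(0)=1$ and $h_n'(0)=\beta m^n$, where $m=\int g\,d\nu$, while $|h_n|\le2^\beta C^n$ for $|\varepsilon|\le1/2$. The Borel--Carath\'eodory inequality for $\log h_n$ gives
\[
 \beta|m|^n\le4\log(2^\beta C^n).
\]
The right side grows only linearly in $n$, so $|m|\le1$.

Since $g(z)=-\bar\omega+(1-|\omega|^2)z/(1-\omega z)$, we have
\[
 \omega m=-|\omega|^2+(1-|\omega|^2)\,\frac{\omega\sigma'(\omega)}{b\,\sigma(\omega)} .
\]
From $\Re(\omega m)\ge-|\omega|$ we conclude that $\Re[\omega\sigma'/\sigma]\ge-b|\omega|/(1+|\omega|)\ge-b/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Lemma~\ref{lem.class}(a) and Proposition~\ref{prop.direct}(b) show that (b) implies (a). Proposition~\ref{prop.converse} shows that (a) implies (b).
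\end{proof}

\section{Application to Laplace transforms and Riesz distributions}

We identify $\HH$ with $\D$ by
\begin{equation}\label{eq.cayley}
 z=\frac{1-y}{1+y},\qquad \omega=\frac{1-\zeta}{1+\zeta}.
\end{equation}
Then $1+y=2/(1+z)$, and
\begin{equation}\label{eq.cayley2}
 (1+y)(1-\omega z)=(1+\omega)(y+\zeta),\qquad 1-|z|\ge\frac{2\Re y}{|1+y|^2}.
\end{equation}
For $\alpha>1$, $b>0$ and $x>0$, let $\mu_{\alpha,b,x}$ be the image in $\D$ of the finite measure
\[
 \frac1{2\pi i}\,e^{xy}\,y^{-\alpha}(1+y)^{-b}\,dy\qquad\text{on the line }\Re y=1 .
\]

\begin{lemma}\label{lem.symbol}
If $\alpha=b+2$, the $b$-symbol of $\mu_{\alpha,b,x}$ belongs to $\scrs(b)$ for every $x>0$. If $1<\alpha<b+2$, it fails to do so for some $x>0$.
\end{lemma}

\begin{proof}
Put
\[
 M(s)=\int_0^1e^{-st}t^{b-1}(1-t)^{\alpha-1}\,dt,\qquad
 L(s)=\int_0^1e^{-st}t^{b}(1-t)^{\alpha-2}\,dt .
\]
Differentiation under the integral sign and one integration by parts give
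\begin{equation}\label{eq.ML}
 -M'=L+L',\qquad bM+sM'=(\alpha-1)L .
\end{equation}
By \eqref{eq.cayley2}, the symbol is $(1+\omega)^{-b}$ times the inverse Laplace transform of $y^{-\alpha}(y+\zeta)^{-b}$ at $x$. The convolution theorem therefore gives
\[
 \sigma(\omega)=\frac{x^{\alpha+b-1}}{\Gamma(\alpha)\Gamma(b)}\,(1+\omega)^{-b}M(x\zeta).
\]
Since $\omega\partial_\omega=\frac12(\zeta^2-1)\partial_\zeta$, we have, wherever $M(x\zeta)\neq0$,
\begin{equation}\label{eq.logder}
 b+\frac{2\omega\sigma'(\omega)}{\sigma(\omega)}
 =b\zeta-(1-\zeta^2)\,\frac{xM'(x\zeta)}{M(x\zeta)} .
\end{equation}

Suppose first that $\alpha=b+2$. Poisson's integral and the product formula for the Bessel function $J_{b+1/2}$, all of whose zeros are real \cite[\S\S10.9(i), 10.21]{DLMF}, give
\[
 L(s)=L(0)\,e^{-s/2}\prod_{k\ge1}\Bigl(1+\frac{s^2}{4j_k^2}\Bigr),
\]
where the $j_k$ are the positive zeros. So $L$ has no zeros in $\HH$, and
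\[
 1+\frac{L'(s)}{L(s)}=\frac12+\sum_{k\ge1}\Bigl(\frac1{s-2ij_k}+\frac1{s+2ij_k}\Bigr)
\]
has positive real part there. Hence so does $G=(b+1)/(1+L'/L)$. By \eqref{eq.ML}, on $\HH$ we have $M'\ne0$ and $bM=-(s+G)M'\ne0$. Thus $\sigma$ has no zeros. With $\gamma=G(x\zeta)/x\in\HH$, the right side of \eqref{eq.logder} equals $b(1+\gamma\zeta)/(\zeta+\gamma)$. Its real part is
\[
 b\,\frac{(1+|\gamma|^2)\Re\zeta+(1+|\zeta|^2)\Re\gamma}{|\zeta+\gamma|^2}>0 ,
\]
so $\sigma\in\scrs(b)$.

Now let $1<\alpha<b+2$, and suppose that $\sigma\in\scrs(b)$ for every $x>0$. Then $M$ has no zeros in $\HH$. In \eqref{eq.logder} put $\zeta=s/x$, multiply by $x$, and let $x\downarrow0$. By \eqref{eq.ML} we obtain
\begin{equation}\label{eq.LM}
 \Re\,[\,sL(s)/M(s)\,]\ge0\qquad\text{for }s\in\HH .
\end{equation}
But $L(s)$ is a positive multiple of ${}_1F_1(a;c;-s)$ with $a=b+1$ and $c=\alpha+b>a$. The function ${}_1F_1(a;c;\cdot)$ has a sequence of zeros with real parts $(c-2a)\log k+O(1)$ as $k\to\infty$ \cite[\S13.9(i)]{DLMF}. Here $c-2a=\alpha-b-2<0$, so $L$ has a zero in $\HH$. By \eqref{eq.LM} and the open mapping theorem, $sL/M$ vanishes identically. This is impossible, since $L>0$ on the real axis.
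\end{proof}

\noindent{\bf Remark.} The first half of the lemma is a continuous counterpart of Ruscheweyh's theorem on the prestarlikeness of Ces\`aro means \cite{Ru92}. Convolution theorems were applied to one-variable positivity problems by Lewis \cite{Lewis}.

\begin{proof}[Proof of Theorem~\ref{thm.laplace}]
(a) Put $b_i=\alpha_i-2\ge\beta d_i$. Under \eqref{eq.cayley}, the function $Q(z)=P(y)\prod_i(1+z_i)^{d_i}$ is a polynomial with no zeros in $\D^n$, of degree at most $d_i$ in $z_i$. Define
\[
 f(z)=P(y)^{-\beta}\prod_i(1+y_i)^{b_i}
 =\text{const}\cdot Q(z)^{-\beta}\prod_i(1+z_i)^{-(b_i-\beta d_i)} .
\]
The $i$th factor of the last product contributes $(b_i-\beta d_i)(1-z_i)/(1+z_i)$ to \eqref{eq.class}. So Lemma~\ref{lem.class}(a) shows that $f\in\scrs(\mathbf b)$.

By \eqref{eq.growth} and \eqref{eq.cayley2}, for every $c>0$ there is a constant $C_c$ such that $|F(y)|\le C_c\prod_i|y_i|^{-2}$ whenever all $\Re y_i\ge c$. Hence
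\[
 K(x)=\frac1{(2\pi i)^n}\int_{\Re y_1=c_1}\!\!\cdots\int_{\Re y_n=c_n}e^{x\cdot y}F(y)\,dy
\]
is continuous on $\R^n$ and, by Cauchy's theorem, independent of $c_1,\dots,c_n>0$. Letting $c_i\to\infty$ shows that $K(x)=0$ if $x_i<0$. Also $K(x)=O(e^{c\sum x_i})$ for every $c>0$. By Fourier inversion, $F$ is the Laplace transform of $K$.

For $x\in(0,\infty)^n$, take all $c_i=1$. Then
\begin{equation}\label{eq.K}
 K(x)=\int f\,d\mu_{\alpha_1,b_1,x_1}\cdots d\mu_{\alpha_n,b_n,x_n}.
\end{equation}
These measures satisfy the integrability hypothesis of Proposition~\ref{prop.direct} by \eqref{eq.cayley2}, and its symbol hypothesis by Lemma~\ref{lem.symbol}. Therefore $K(x)\ne0$.

(b) Put $b=\beta d$. By Lemma~\ref{lem.symbol} and Proposition~\ref{prop.converse}, there exist $x>0$, $n$ and a polynomial $R$ of the form \eqref{eq.test} with $\int R^{-\beta}\,d\mu_{\alpha,b,x}^{\otimes n}=0$. The polynomial $P(y)=R(z)\prod_i(1+y_i)^d$ has the half-plane property and degree at most $d$ in each variable. Since $R^{-\beta}$ is bounded, $F(y)=O(\prod_i|y_i|^{-\alpha-b})$. As in (a), its inverse Laplace transform $K$ is continuous and is given by \eqref{eq.K}, now with $f=R^{-\beta}$ and all $b_i=b$. Thus $K(x,\dots,x)=0$.
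\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.hpp}]
Let $F$ be given by \eqref{eq.F} with $\alpha_i=\beta d_i+2$. If $P$ has the half-plane property, then $F(\bar y)=\overline{F(y)}$, so $K$ is real. It has no zeros in the connected set $(0,\infty)^n$, and its Laplace transform is positive. Hence $K>0$ there, and $F$ is completely monotone.

The converse follows the argument for \cite[Corollary~2.3]{SS}. If $F$ is completely monotone, it extends holomorphically to $\HH^n$, and so does $h=P^{-\beta}$. The identities $P\,\partial_ih=-\beta h\,\partial_iP$ persist, so $|h|\,|P|^\beta=1$ on the connected dense set $\{y\in\HH^n:P(y)\ne0\}$. By continuity this equation holds on all of $\HH^n$, and $P$ has no zeros there.
\end{proof}

\noindent{\bf Remarks.}
1. Let $V$ be a simple Euclidean Jordan algebra with positive cone $\Omega$, and let $c_1,\dots,c_n$ be any primitive idempotents whose sum lies in $\Omega$. The polynomial $P(y)=\Delta(\sum y_ic_i)$ is multiaffine and has the half-plane property. Its power $P^{-\beta}$ is the Laplace transform of the image of $\scrr_\beta$ under $v\mapsto((c_i|v))_{i=1}^n$. So for {\em every} $\beta>0$, this image becomes a strictly positive function on the open orthant after fractional integration of order $\beta+2$ in each coordinate. The order depends on neither $n$ nor $V$.

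2. Let $P$ be real, homogeneous and multiaffine, with $P(1,\dots,1)>0$; an example is the basis generating polynomial of a matroid. Then $P$ has the half-plane property if and only if the rational function
\[
 \frac1{P(1-t_1,\dots,1-t_n)\,\prod_i(1-t_i)^3}
\]
has positive Taylor coefficients. Necessity is the case $\beta=d=1$ above. Conversely, by homogeneity the function is a multiple of a power of $1-t$ on the diagonal $t_i=t$, so a positive series must converge on $\D^n$. Then $P\ne0$ when all $|y_i-1|<1$, and by homogeneity on all of $\HH^n$.

3. For real polynomials the exponent $\beta d+2$ cannot be lowered below $\beta d/2$. Take $P=(1+y_1y_2)^d$ and $\alpha_1=\alpha_2=\alpha$. Complete monotonicity implies $|F(\epsilon+i,\epsilon+i)|\le F(\epsilon,\epsilon)$. As $\epsilon\downarrow0$ the two sides are of order $\epsilon^{-\beta d}$ and $\epsilon^{-2\alpha}$.

\section{Application to spin models and permanents}

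Write $Z=\diag(z_1,\dots,z_n)$. If $\|A\|\le1$, then $\det(I-ZA)$ is multiaffine and has no zeros in $\D^n$, so Theorem~\ref{thm.main} applies with $d=1$ and $b=\beta$. It is convenient to specify $\mu$ by its moments. If $\sum_k2^k|\lambda_k|<\infty$, the measure $(\sum_k\lambda_kz^{-k})\,dz/(2\pi iz)$ on the circle $|z|=1/2$ satisfies $\int z^k\,d\mu=\lambda_k$ for $k\ge0$. For this measure and any holomorphic $f=\sum_{\mathbf k}f_{\mathbf k}z^{\mathbf k}$ on $\D^n$,
\begin{equation}\label{eq.moments}
 \sigma(\omega)=\sum_{k\ge0}\frac{(\beta)_k}{k!}\lambda_k\omega^k,
 \qquad
 \int f\,d\mu^{\otimes n}=\sum_{\mathbf k}f_{\mathbf k}\prod_i\lambda_{k_i},
\end{equation}
where $(\beta)_k=\beta(\beta+1)\cdots(\beta+k-1)$.

\begin{proof}[Proof of Theorem~\ref{thm.spin}]
Put $\beta=N/2$. The function $\E\exp(\frac12\sum J_{ij}\rho_i\rho_j\,s_i\cdot s_j)$ is entire in $\rho$ and even in each $\rho_i$. Write it as $\sum_{\mathbf k}a_{\mathbf k}\prod_i\rho_i^{2k_i}$, so that $\scrz_N(J)=\sum_{\mathbf k}a_{\mathbf k}$.

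Let $\xi_1,\dots,\xi_n$ be independent standard Gaussian vectors in $\R^N$. The direction of $\xi_i$ is uniform and independent of its length, and $\E|\xi_i|^{2k}=2^k(\beta)_k$. For small $z_i>0$ we may expand the exponential under the expectation to get
\[
 \det(I-ZJ/\beta)^{-\beta}
 =\E\exp\Bigl(\frac1{2\beta}\sum_{i,j}J_{ij}\sqrt{z_iz_j}\;\xi_i\cdot\xi_j\Bigr)
 =\sum_{\mathbf k}a_{\mathbf k}\prod_i(\beta)_{k_i}\Bigl(\frac{2z_i}\beta\Bigr)^{k_i}.
\]
Assume $\|J\|\le\beta$, and choose $\lambda_k=(\beta/2)^k/(\beta)_k$. Then \eqref{eq.moments} gives
\[
 \scrz_N(J)=\int\det(I-ZJ/\beta)^{-\beta}\,d\mu^{\otimes n},\qquad\sigma(\omega)=e^{\beta\omega/2}.
\]
Since $\omega\sigma'/\sigma=\beta\omega/2$ has real part at least $-\beta/2$, Theorem~\ref{thm.main} shows that $\scrz_N(J)\ne0$.

For optimality we use the mean-field phase transition. Let $\Pi$ be the matrix with all entries $1/n$, and take $J=t(\Pi-I/2)$. Then $\|J\|=|t|/2$ and
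\[
 \scrz_N(J)=e^{-nt/4}\,W_n(t),\qquad W_n(t)=\E\,e^{t|S|^2/(2n)},\qquad S=s_1+\dots+s_n .
\]
Suppose that, for some $\tau>N$, no $W_n$ has a zero in $|t|<\tau$. The functions $\phi_n=n^{-1}\log W_n$, with $\phi_n(0)=0$, are then holomorphic in this disc and satisfy $\Re\phi_n\le\tau/2$. So they are locally uniformly bounded. For real $t\le0$, Jensen's inequality and $\E|S|^2=n$ give $e^{t/2}\le W_n(t)\le1$. By Vitali's theorem, $\phi_n\to0$ throughout the disc.

On the other hand, for $N<t<\tau$ and $h\in\R^N$ we have $t|S|^2/(2n)\ge h\cdot S-n|h|^2/(2t)$. Hence
\[
 \phi_n(t)\ge\log\E\,e^{h\cdot s_1}-\frac{|h|^2}{2t}
 =\frac{|h|^2}{2}\Bigl(\frac1N-\frac1t\Bigr)+O(|h|^4).
\]
For a small $h\neq0$ this is a positive bound independent of $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.per}]
For $E\subseteq\{1,\dots,n\}$, let $A_E$ be the corresponding principal submatrix. The coefficient of $\prod_{i\in E}z_i$ in
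\[
 \det(I-ZA)^{-\beta}=\exp\Bigl(\beta\sum_{k\ge1}\frac{\tr(ZA)^k}k\Bigr)
\]
is $\per_\beta(A_E)$, as one sees by decomposing permutations into cycles \cite{VJ}. For $t>0$ choose $\lambda_0=1$, $\lambda_1=t/\beta$ and $\lambda_k=0$ for $k\ge2$. If $\|A\|\le1$, then \eqref{eq.moments} gives
\begin{equation}\label{eq.per}
 \int\det(I-ZA)^{-\beta}\,d\mu^{\otimes n}
 =\sum_E(t/\beta)^{|E|}\per_\beta(A_E)=\beta^{-n}\per_\beta(I+tA).
\end{equation}
The symbol is $\sigma(\omega)=1+t\omega$. It belongs to $\scrs(\beta)$ if and only if $t<1$ and $t/(1-t)\le\beta/2$, that is, if and only if $t\le\beta/(\beta+2)$. The first assertion now follows from Theorem~\ref{thm.main}.

If $t>\beta/(\beta+2)$, Proposition~\ref{prop.converse} supplies a polynomial $R$ of the form \eqref{eq.test}, with $d=1$, for which $\int R^{-\beta}\,d\mu^{\otimes n}=0$. It remains to write $R$ as a determinant. Let $B$ be the permutation matrix of an $n$-cycle, with one of its entries $1$ replaced by $\varepsilon$. Then $\det(I-\diag(g(z_i))B)=1-\varepsilon\prod_ig(z_i)$, so
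\[
 R(z)=\det\bigl(I-\omega Z-(Z-\bar\omega I)B\bigr)=\det(I-ZA)\,\det(I+\bar\omega B),
\]
where $A=(\omega I+B)(I+\bar\omega B)^{-1}$. We have $\|A\|\le1$, because for every vector $v$,
\[
 |(I+\bar\omega B)v|^2-|(\omega I+B)v|^2=(1-|\omega|^2)(|v|^2-|Bv|^2)\ge0 .
\]
By \eqref{eq.per}, $\per_\beta(I+tA)=0$.
\end{proof}

\appendix
\section{An elementary proof of Theorem~\ref{thm.R}}

For $|\omega|=1$ write $k_\omega(z)=(1+\omega z)/(1-\omega z)$. We first reduce to finite products. We then consider the smallest radius at which the conclusion could fail, and show that at this radius all the factors can be merged into one.

\medskip\noindent{\bf Step 1: Reduction.}
Herglotz's theorem, applied to $b+2z\varphi'/\varphi$, shows that $\varphi/\varphi(0)$ is a locally uniform limit of products
\begin{equation}\label{eq.prod}
 \prod_{j=1}^m(1-\omega_jz)^{-b_j},\qquad|\omega_j|=1,\quad0<b_j<1,\quad\sum_jb_j=b .
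\end{equation}
The condition $b_j<1$ is no restriction, since the $\omega_j$ may repeat. Likewise, $u$ is an imaginary constant plus the integral of $k_\omega$ against a positive measure.

The operator $T$ is continuous for locally uniform convergence, and $T\varphi(0)=\sigma(0)\varphi(0)\ne0$. By Hurwitz's theorem we may therefore assume that $\varphi$ is the product \eqref{eq.prod} and that $u=k_{\omega_0}$. These families are invariant under rotations, so it is enough to evaluate at points $r\in[0,1)$.

Fix $b_1,\dots,b_m$. Write $k_j=k_{\omega_j}$ and $\av h=T(\varphi h)(r)/T\varphi(r)$. We claim that, for every $r\in[0,1)$,
\begin{equation}\label{eq.claim}
 T\varphi(r)\ne0\quad\text{and}\quad\Re\av{k_0}>0\qquad\text{for all }\omega_0,\dots,\omega_m\text{ of modulus }1 .
\end{equation}

\medskip\noindent{\bf Step 2: The first failure.}
The claim holds at $r=0$, and by compactness the set of $r$ where it holds is open in $[0,1)$. Suppose that it fails somewhere, and let $r_*\in(0,1)$ be the smallest such radius. For $0<r<r_*$,
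\[
 r\frac d{dr}\log|T\varphi(r)|=\Re\av{z\varphi'/\varphi}
 =\frac12\sum_{j=1}^mb_j\bigl(\Re\av{k_j}-1\bigr)\ge-\frac b2 .
\]
Hence $T\varphi(r_*)\ne0$ for all $\omega_1,\dots,\omega_m$.

From now on let $r=r_*$. Put $\omega_j=e^{i\theta_j}$ and $\av{k_j}=p_j+iq_j$ for $0\le j\le m$. The real functions $p_j$ and $q_j$ are real-analytic in $(\theta_0,\dots,\theta_m)$. By continuity $p_j\ge0$ everywhere. Since \eqref{eq.claim} fails at $r_*$, there is a configuration at which $p_0=0$.

\medskip\noindent{\bf Step 3: Moving one point.}
Start from such a configuration, and suppose that $\omega_j\ne\omega_0$ for some $j\ge1$. Vary $\theta_j$ alone, and denote derivatives in $\theta_j$ by primes. With $c=\cot\frac12(\theta_j-\theta_0)$ we have
\[
 \av{k_0}'=\frac{ib_j}2\bigl(\av{k_0k_j}-\av{k_0}\av{k_j}\bigr),
 \qquad k_0k_j=1-ic\,(k_j-k_0).
\]
Put $\eta=c+q_0$. Separating real and imaginary parts gives
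\begin{align}
 p_0'&=\tfrac12b_j\,[\,\eta\,p_j+(q_j-c)\,p_0\,],\label{eq.p}\\
 q_0'&=\tfrac12b_j\,[\,1+\eta\,q_j-c\,q_0-p_0p_j\,].\label{eq.q}
\end{align}
If $\eta>0$ at the starting point, we decrease $\theta_j$. If $\eta<0$, we increase it. If $\eta=0$, then \eqref{eq.q}, together with $p_0=0$ and $c'=-\frac12(1+c^2)$, gives $\eta'=\frac12(b_j-1)(1+c^2)<0$, and again we increase $\theta_j$.

In each case there is a short interval on which the term $\eta p_j$ in \eqref{eq.p} contributes nonpositively to the derivative of $p_0$ in the direction of motion. That derivative is therefore at most a constant times $p_0$. Since $p_0\ge0$ and $p_0$ starts at $0$, Gronwall's inequality gives $p_0=0$ on the interval. By analyticity, $p_0=0$ for all $\theta_j$. In particular we may set $\omega_j=\omega_0$ and still have $p_0=0$.

\medskip\noindent{\bf Step 4: Conclusion.}
After at most $m$ such moves we have $\varphi=(1-\omega_0z)^{-b}$ and $p_0=0$. Then $T\varphi(r_*)=\sigma(w)$ with $w=r_*\omega_0$, and
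\[
 0=b\,p_0=\Re\Bigl(b+\frac{2w\sigma'(w)}{\sigma(w)}\Bigr).
\]
As a function of $w\in\D$, the right side is harmonic and nonnegative, and it equals $b>0$ at the origin. It is therefore strictly positive. This contradiction proves \eqref{eq.claim}, and with it Theorem~\ref{thm.R}. \qed

\end{document}
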